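\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SP}{{\rm SP}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\om}{\hat\omega}

\begin{document}
\begin{frontmatter}

\title{On multivalued multiplications on surfaces and four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An $nH$-space is a space with a continuous $n$-valued multiplication
which has a unit and need not be associative. We determine, for every
$n$, the closed surfaces which are $nH$-spaces. In particular, the
orientable surface of genus $g$ is a $3H$-space if and only if
$g\leq 3$. We also classify the simply connected closed four-manifolds
which are $3H$-spaces, and we show that a closed $d$-manifold is a
$(2d-1)H$-space whenever it is non-orientable or of odd dimension.
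\end{abstract}
\begin{keyword}
Multivalued multiplication \sep $H$-space \sep symmetric product \sep
surface

\MSC 55P45 \sep 55S15 \sep 55S35 \sep 20N20
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Hopf's theorem \cite{hopf} on the cohomology of a space with a
multiplication uses the unit, but not associativity. Among closed
surfaces it leaves only the torus. Many more spaces occur in the theory
of $n$-valued groups (cf.\ \cite{busurvey}), where the product of two
points is an unordered $n$-tuple of points. A basic problem is to
decide, for a given space and a given $n$, whether there is such a
multiplication with unit. Spaces which have one are called $nH$-spaces.
Topological obstructions are among the open directions discussed in
\cite{bgv}.

Most of what is known concerns $n=2$. The sphere $S^2$ is a $2H$-space
by Buchstaber \cite{bu90}. Gugnin \cite{gu22} proved the same for
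suspensions of connected polyhedra, for smoothable homology spheres, and
for real projective spaces. In the other direction, Buchstaber and Rees
\cite{br} adapted Hopf's argument to multivalued multiplications. Their
method excludes $\C P^2$. It also excludes all simply connected
four-manifolds of positive second Betti number outside a short list
(Panov \cite{panov}), and the orientable surfaces of genus at least two
(Gugnin \cite{gu12}). We know of no earlier work which decides the case
$n=3$ for these surfaces, or which treats non-orientable surfaces other
than $\R P^2$.

We solve the problem for all closed connected surfaces $S$ and all $n$:
\begin{equation*}
S \text{ is an $nH$-space}\iff
\begin{cases}
S \text{ is the torus} &: n=1\\
\chi(S)\geq -1 &: n=2\\
S \text{ is not orientable of genus}\geq 4 &: n=3,
\end{cases}
\end{equation*}
and $S$ is always an $nH$-space for $n\geq 4$.

The threshold between genus three and genus four is arithmetic. A
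three-valued multiplication on the surface of genus $g$ lifts to a
covering of degree $3^{2g}$ of the third symmetric product. On this
covering, Poincar\'e duality forces a certain intersection number, which
the unit axiom shows to be $2$, to be divisible by $3^{2g-6}$.

We also show that a simply connected closed four-manifold is a
$3H$-space unless its intersection form is definite of rank $1$ or of
rank at least $5$. This determines the least possible $n$ for all such
manifolds of second Betti number different from $6$. We do not decide
whether those of second Betti number $6$ are $2H$-spaces.

\medskip

In Section 1, we collect the facts about symmetric products which are
needed, and we give an elementary upper bound for $n$.
\newline
In Section 2, we reduce the case $n=2d-1$ for a closed $d$-manifold to
one homological condition. It always holds if the manifold is
non-orientable or of odd dimension, see Theorem \ref{thmodd}.
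\newline
In Section 3, the condition is evaluated for orientable surfaces. The
obstruction applies to all spaces mapping to a surface, see Theorem
\ref{thmdiv}, and thus also to fundamental groups.
\newline
Section 4 deals with two-valued multiplications on non-orientable
surfaces and completes the classification, see Theorem \ref{thmsurf}.
\newline
Four-manifolds are treated in Section 5, see Theorem \ref{thmfour}.

\section{Symmetric products and multiplications}

\subsection{Multiplications with unit}

Let $X$ be a connected finite CW complex with base vertex $e$. Maps and
homotopies are based, unless stated otherwise. Homology and cohomology
are integral if no coefficients are shown.

The points of $\SP^nX=X^n/S_n$ are written as sums $x_1+\ldots+x_n$.
Treating $e$ as zero, we get inclusions $\SP^nX\subset\SP^{n+1}X$. The
union is a commutative monoid $Z=\SP^\infty X$.

\begin{defn}
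A map $f:X\times X\to Z$ is called $n$-unital if
\begin{equation*}
f(x,e)=f(e,x)=nx \quad\text{ for all } x\in X.
\end{equation*}
The space $X$ is called an $nH$-space if there is an $n$-unital map
$\mu$ with values in $\SP^nX$.
\end{defn}

By the homotopy extension property, it suffices that $\mu$ satisfies the
unit condition up to a homotopy $X\vee X\to\SP^nX$. Hence being an
$nH$-space is a property of the homotopy type.

The following bound comes from the usual cellular argument of
Lusternik-Schnirelmann theory, and we claim no originality for it.

\begin{prop}\label{propbound}
Let $X$ have dimension $d$, only one vertex, and no cells of dimensions
$1,\ldots,r-1$. Then $X$ is an $nH$-space for all
$n\geq 2\lfloor d/r\rfloor$.
\end{prop}
\begin{pf}
Let $c=\lfloor d/r\rfloor$. The diagonal $X\to X^n$ is homotopic to a
map into the $d$-skeleton. A point of this skeleton has at most $c$
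coordinates different from $e$. Thus $x\mapsto nx$ is homotopic in
$\SP^nX$ to a map $\varphi$ with values in $\SP^cX$. The map
$(x,y)\mapsto\varphi(x)+\varphi(y)$ has values in
$\SP^{2c}X\subseteq\SP^nX$ and is unital up to homotopy. \qed
\end{pf}

\subsection{Homotopy groups and additive classes}

For $2\leq n\leq\infty$ one has $\pi_1(\SP^nX)=H_1(X)$, compatibly with
the inclusions \cite{smith}. The image of an $n$-unital map on
fundamental groups is therefore the subgroup $nH_1(X)$. The rational
cohomology of $\SP^nX$ is the $S_n$-invariant part of $H^*(X^n;\Q)$. If
$X$ is a closed surface, then $\SP^nX$ is a closed $2n$-manifold.

A class $x\in H^q(X)$, $q>0$, is given by a map into an abelian
topological group of type $K(\Z,q)$. Its additive extension defines a
class $\bar x\in H^q(Z)$. The pullback of $\bar x$ to $X^n$ is the sum
of the pullbacks of $x$ from the $n$ factors. On $X\times X$ we write
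\begin{equation*}
\hat x=x\otimes 1+1\otimes x .
\end{equation*}

By the Dold-Thom theorem \cite{dt}, $\pi_q(Z)=H_q(X)$ for $q>0$. If
$H_*(X)$ is free, the classes $\bar x$, for $x$ in a basis of the
reduced cohomology, thus define a homotopy equivalence from $Z$ to a
product of spaces $K(\Z,q)$. In this case the $n$-unital maps $f$ are
described by classes
\begin{equation}\label{equnital}
f^*\bar x=n\hat x+m_x,\qquad
m_x\in \tilde H^*(X)\otimes\tilde H^*(X),
\end{equation}
and every choice of the $m_x$ of the correct degrees occurs.

\subsection{Connectivity}

Estimates of the following kind are classical, cf.\ \cite{milgram}. We
include a proof, since we need local coefficients.

\begin{lem}\label{lemconn}
\begin{itemize}
\item[(i)] For $n\geq 2$, the pair $(Z,\SP^nX)$ is $n$-connected.
\item[(ii)] Let $X$ consist of one vertex, $\rho$ cells of dimension
$2$, and cells of dimension $4$. Then $(Z,\SP^3X)$ is $7$-connected, and
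$H_8(Z,\SP^3X)$ is free of rank at most $\binom{\rho+3}{4}$.
\end{itemize}
\end{lem}
\begin{pf}
1) We may assume that $X$ has only one vertex. Let $j\geq 1$. Fixing the
number $i_c$ of points in each open cell $c\neq e$ decomposes
$\SP^jX\setminus\SP^{j-1}X$ into strata
\begin{equation*}
E=\prod_c\SP^{i_c}(\R^{\dim c}),\qquad \sum_c i_c=j .
\end{equation*}
The closure of a stratum meets only strata of smaller dimension, apart
from the stratum itself. The strata are contractible, so local systems
are constant on them. By the long exact sequences for compactly
supported cohomology, $H^q(\SP^jX,\SP^{j-1}X)$ vanishes for all local
coefficients if $H^q_c(E;A)=0$ for all strata $E$ and all abelian groups
$A$.

2) Map $E$ to $\prod_c\SP^{i_c}(\R^{\dim c-1})$ by forgetting one
coordinate in each cell. A fibre is a product of spaces
$\SP^m(\R)\cong\R\times[0,\infty)^{m-1}$, where the numbers $m$ add up
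to $j$. It is either $\R^j$ or has no compactly supported cohomology.
The Leray spectral sequence with compact supports gives $H^q_c(E;A)=0$
for $q<j$.

For $j\geq 3$ the inclusion $\SP^{j-1}X\subset\SP^jX$ is an isomorphism
on $\pi_1$. A lowest non-zero relative homotopy group $\pi$, say in
degree $q$, would give a non-zero relative cohomology group in degree
$q$ with local coefficients $\pi$, by the Hurewicz theorem for the
universal coverings. So the pair is $(j-1)$-connected, and (i) follows.

3) In case (ii), a stratum which involves only $2$-cells is a product of
spaces $\SP^i(\C)\cong\C^i$, hence it is $\R^{2j}$. Suppose that $E$
involves a $4$-cell. The barycentre of the first two coordinates of the
points in this cell splits off a factor, $E\cong\R^2\times E_0$.
Forgetting the last two coordinates in each cell gives a map on $E_0$
with fibres $\C^j$. As before we get $H^q_c(E;A)=0$ for $q<2j+2$.

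For $j\geq 4$ and $q\leq 9$, the only non-zero groups $H^q_c(E;A)$ thus
come from the $\binom{\rho+3}{4}$ strata $\R^8$, in degree $8$. Hence
$H^q(\SP^jX,\SP^3X;A)=0$ for $q\leq 7$ and for $q=9$, and the rank in
degree $8$ is bounded as stated. All these spaces are simply connected.
The universal coefficient theorem and the Hurewicz theorem now give
(ii). \qed
\end{pf}

\section{A criterion for closed manifolds}

In this section $M$ is a closed connected smooth manifold of dimension
$d\geq 2$, and $n=2d-1$. We set
\begin{equation*}
Y=M\times M,\quad W=\SP^nM,\quad Z=\SP^\infty M,\quad H=H_1(M).
\end{equation*}
Let $W'\subset Z'$ be the coverings of $W\subset Z$ which belong to the
subgroup $nH$. Every $n$-unital map $f$ has a based lift $f':Y\to Z'$,
and $f'$ is surjective on fundamental groups.

The orientation character $w:H\to\{\pm1\}$ of $M$ defines a local system
$\Or$ with fibre $\Z$ on $Z$, and hence on $Z'$ and $W'$. Since $n$ is
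odd, $f'^*\Or$ is isomorphic to the orientation system of $Y$. We
therefore have a class $f'_*[Y]\in H_{2d}(Z';\Or)$, defined up to sign.

\begin{prop}\label{propcrit}
The manifold $M$ is an $nH$-space if and only if there is an $n$-unital
map $f$ such that $f'_*[Y]$ lies in the image of $H_{2d}(W';\Or)$.
\end{prop}
\begin{pf}
The condition is clearly necessary. Let $f$ satisfy it, and triangulate
$Y$ with $M\vee M$ as a subcomplex. By Lemma \ref{lemconn}, the pair
$(Z',W')$ is $(2d-1)$-connected. So we may deform $f'$, relative to
$M\vee M$, until it maps the $(2d-1)$-skeleton into $W'$.

Let $\pi=\pi_{2d}(Z',W')$, a module over $nH$. There is only one
obstruction to deforming all of $f'$ into $W'$, cf.\ \cite{wh}, Chapter
VI. It is the class
\begin{equation*}
o\in H^{2d}(Y,M\vee M;\pi)=H^{2d}(Y;\pi)
\end{equation*}
of the cocycle which assigns to each top simplex its element of $\pi$.
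The two groups agree because $d\leq 2d-2$.

Let $\Z^w$ denote $\Z$ with the action given by $w$. As $\pi_1(Y)$ maps
onto $nH$, Poincar\'e duality and the relative Hurewicz theorem give
isomorphisms
\begin{equation*}
H^{2d}(Y;\pi)\ \cong\ \pi\otimes_{\Z[nH]}\Z^w\ \cong\
H_{2d}(Z',W';\Or).
\end{equation*}
The first one sums a cocycle over the fundamental cycle. So the
composite takes $o$ to the image of $f'_*[Y]$, which is zero by
assumption. Thus $f'$ can be deformed into $W'$ relative to $M\vee M$.
Projecting to $W$, we get an $n$-unital map. \qed
\end{pf}

\begin{lem}\label{lemsign}
Let $X$ be an $H$-space or a connected covering of $Z$. Let $\Or$ be a
non-trivial local system on $X$ with fibre $\Z$. Then $2H_*(X;\Or)=0$.
\end{lem}
\begin{pf}
Choose a loop $\gamma$ along which $\Or$ has monodromy $-1$. Translation
by $\gamma(t)$, lifted to the covering in the second case, is a free
homotopy from the identity of $X$ to itself. Transport along its tracks
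is the automorphism $-1$ of $\Or$. By homotopy invariance, this
automorphism induces the identity on $H_*(X;\Or)$. \qed
\end{pf}

\begin{thm}\label{thmodd}
If $M$ is non-orientable or $d$ is odd, then $M$ is a $(2d-1)H$-space.
\end{thm}
\begin{pf}
We show that $f'_*[Y]=0$ for $f(x,y)=nx+ny$.

1) The map $f$ is the composite of the projection
$\kappa:Y\to\SP^2M$ and of a map $\SP^2M\to Z$ which induces
multiplication by $n$ on $\pi_1=H$. The latter lifts to $Z'$, so $f'$
factors through $\kappa$. We pull $\Or$ back to $\SP^2M$ and to $Y$.

Take an ordered triangulation of $M$ and the product triangulation of
$Y$. The flip $\sigma$ of $Y$ is simplicial, preserves the order of the
vertices of each simplex, and permutes the top simplices freely. So
$\SP^2M$ inherits a cell structure. The fundamental cycle $z$ of $Y$
satisfies $\sigma z=\epsilon z$ with $\epsilon=\pm1$. Therefore
$z=c+\epsilon\,\sigma c$ for some chain $c$.

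2) If $\epsilon=-1$, then $\kappa_*z=0$. This covers orientable $M$,
where $\epsilon=(-1)^d$ and $d$ is odd.

If $\epsilon=1$, then $M$ is non-orientable and $\kappa_*z=2\kappa_*c$.
The chain $\kappa_*c$ is a cycle, because the chain groups are
torsion-free. So $f'_*[Y]\in 2H_{2d}(Z';\Or)$. Since $n$ is odd, $w$ is
non-trivial on $nH$, and this group is zero by Lemma \ref{lemsign}.

In both cases Proposition \ref{propcrit} applies. \qed
\end{pf}

\section{Orientable surfaces}

Let $\Sigma$ be the closed oriented surface of genus $g\geq 2$, and let
$\omega$ be the positive generator of $H^2(\Sigma)$. Choose a basis
$a_1,b_1,\ldots,a_g,b_g$ of $H^1(\Sigma)$ with $a_kb_k=\omega$ and with
zero products between classes of different indices. We call $a_k$ and
$b_k$ partners.

On $Y=\Sigma\times\Sigma$ we identify $H^4(Y)$ with $\Z$ by means of
$\omega\otimes\omega$, and we set
\begin{equation*}
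\theta_k=a_k\otimes b_k-b_k\otimes a_k,\qquad
\Theta=\theta_1+\ldots+\theta_g .
\end{equation*}
With the usual sign rule for products one has
\begin{equation}\label{eqprod}
\hat a_k\hat b_k=\om+\theta_k,\quad \om^2=2,\quad \theta_k^2=-2,\quad
\theta_k\theta_l=0\ \ (k\neq l),
\end{equation}
and $\om m=0$ for all $m\in H^1(\Sigma)\otimes H^1(\Sigma)$.

The space $Z$ is homotopy equivalent to $T^{2g}\times\C P^\infty$. Its
cohomology is generated by the $\bar a_k$, the $\bar b_k$, and
$\eta=\bar\omega$. By (\ref{equnital}), an $n$-unital map satisfies
\begin{equation*}
f^*\bar x=n\hat x\ \ (x\in H^1(\Sigma)),\qquad f^*\eta=n\om+m,
\end{equation*}
and $m\in H^1(\Sigma)\otimes H^1(\Sigma)$ can be chosen freely.

The case $n=2$ is due to Gugnin \cite{gu12}. We give a short proof.

\begin{prop}\label{proptwoor}
For $g\geq 2$, the surface $\Sigma$ is not a $2H$-space.
\end{prop}
\begin{pf}
The class $\vartheta_k=\bar a_k\bar b_k-\eta$ on $\SP^2\Sigma$ pulls
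back to $\theta_k$ under the projection from $\Sigma^2$. So the
relations
\begin{equation*}
\eta\,\vartheta_k=0,\qquad
\bar x\,\vartheta_k=0\ \ (x=a_l,b_l,\ l\neq k)
\end{equation*}
hold in the rational cohomology of $\SP^2\Sigma$. A $2$-unital map
$\mu:Y\to\SP^2\Sigma$ sends $\vartheta_k$ to $2\om+4\theta_k-m$. Since
$g\geq 2$, the second relation gives $\hat xm=2\hat x\om$ for all
$x\in H^1(\Sigma)$. These equations determine $m$, as the cup product on
$H^1(\Sigma)$ is non-degenerate. From $\hat x\Theta=-\hat x\om$ we get
$m=-2\Theta$. The first relation now becomes
\begin{equation*}
0=(2\om-2\Theta)(2\om+4\theta_k+2\Theta)=24+8g,
\end{equation*}
a contradiction. \qed
\end{pf}

For the rest of this section let $n=3$, and let $W'\subset Z'$ be as in
Section 2. Then $Z'$ is again homotopy equivalent to
$T^{2g}\times\C P^\infty$. Its cohomology ring is
\begin{equation*}
H^*(Z')=\Lambda(\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g)\otimes\Z[\eta],
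\end{equation*}
where $3\alpha_k$ and $3\beta_k$ are the pullbacks of $\bar a_k$ and
$\bar b_k$. We set $\tau_k=\alpha_k\beta_k$. The space $W'$ is a closed
oriented $6$-manifold, and it covers $W=\SP^3\Sigma$ with degree
$3^{2g}$.

\begin{lem}\label{lemcover}
\begin{itemize}
\item[(i)] Every class in $H_4(W')$ is of the form $v\cap[W']$ with
$v\in H^2(Z')$.
\item[(ii)] For $K\subseteq\{1,\ldots,g\}$ with $|K|\leq 3$,
\begin{equation*}
\Bigl\langle \eta^{3-|K|}\prod_{k\in K}\tau_k,\,[W']\Bigr\rangle
=3^{2g-2|K|}.
\end{equation*}
A monomial of degree $6$ which contains only one of $\alpha_k,\beta_k$,
for some $k$, vanishes on $W'$.
\end{itemize}
\end{lem}
\begin{pf}
By Lemma \ref{lemconn}, the pair $(Z',W')$ is $3$-connected. Hence
$H^2(Z')=H^2(W')$, and (i) follows from Poincar\'e duality.

For (ii) we first compute on $W$, as in Macdonald \cite{mac}. Pull a
monomial in $\bar a_k,\bar b_k,\eta$ back to $\Sigma^3$ and expand it.
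In a non-zero term of top degree, each of the three factors receives
either $\omega$ or two partners. So the monomial vanishes if a partner
is missing. For $\eta^{3-|K|}\prod_{k\in K}\bar a_k\bar b_k$ there are
$3!$ non-zero terms, each equal to $1$. As $\Sigma^3\to W$ has degree
$3!$, the value on $W$ is $1$. Now pass to $W'$, where
$\bar a_k\bar b_k=9\tau_k$. \qed
\end{pf}

\begin{thm}\label{thmdiv}
Let $X$ be a $3H$-space, let $g\geq 4$, and let $h:X\to\Sigma$ be any
map. Then
\begin{equation*}
h_*H_2(X)\subseteq 3^{g-3}H_2(\Sigma).
\end{equation*}
In particular $\Sigma$ is not a $3H$-space.
\end{thm}
\begin{pf}
Let $c\in H_2(X)$ with $h_*c=D[\Sigma]$, and let $\mu$ be a three-valued
multiplication on $X$. The map
$\nu=\SP^3(h)\circ\mu:X\times X\to W$ is given by $x\mapsto 3h(x)$ on
both axes. So it has a lift $\nu':X\times X\to W'$.

The group $H^1(X\times X)$ is torsion-free and is detected on the axes.
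Therefore
\begin{equation*}
\nu'^*\alpha_k=(h\times h)^*\hat a_k,\qquad
\nu'^*\beta_k=(h\times h)^*\hat b_k .
\end{equation*}
By (\ref{eqprod}), $(\om+\theta_1)(\om+\theta_2)=2$. Hence
$\tau_1\tau_2$ takes the value $2D^2$ on $\nu'_*(c\times c)$. By Lemma
\ref{lemcover}(i), there is a class $v\in H^2(Z')$ with
\begin{equation*}
2D^2=\langle\tau_1\tau_2v,[W']\rangle .
\end{equation*}
By Lemma \ref{lemcover}(ii), the right hand side is divisible by
$3^{2g-6}$. Thus $3^{g-3}$ divides $D$. \qed
\end{pf}

\begin{cor}
The fundamental group of a $3H$-space is not the group of a closed
orientable surface of genus at least four.
\end{cor}
\begin{pf}
Otherwise there is a map $X\to\Sigma$ which is an isomorphism on
$\pi_1$. Since $\Sigma$ is aspherical, this map is $2$-connected, hence
surjective on $H_2$. \qed
\end{pf}

\begin{prop}\label{propsmall}
The orientable surfaces of genus two and three are $3H$-spaces.
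\end{prop}
\begin{pf}
1) The group $H_4(Z')$ is free and dual to $H^4(Z')$. By Proposition
\ref{propcrit}, it suffices to find a $3$-unital map $f$ and a class
$v\in H^2(Z')$ such that
\begin{equation}\label{eqmatch}
\langle f'^*u,[Y]\rangle=\langle uv,[W']\rangle
\quad\text{ for all monomials } u\in H^4(Z').
\end{equation}
We have $f'^*\alpha_k=\hat a_k$, $f'^*\beta_k=\hat b_k$, and
$f'^*\eta=3\om+m$. We take $v$ to be a linear combination of
$\tau_1+\ldots+\tau_g$ and $\eta$, and
\begin{equation*}
m=\lambda\Theta+s\,a_1\otimes a_1+t\,b_1\otimes b_1,
\qquad \lambda,s,t\in\Z .
\end{equation*}
For all $x,y,z\in H^1(\Sigma)$ one has
\begin{equation}\label{eqorth}
(x\otimes y-y\otimes x)(z\otimes z)=-xz\otimes yz+yz\otimes xz=0 .
\end{equation}
It follows that $\theta_km=-2\lambda$ and $m^2=-2g\lambda^2-2st$.

2) Let $u$ contain only one of $\alpha_k,\beta_k$, for some $k$. Then
the right hand side of (\ref{eqmatch}) is zero by Lemma
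\ref{lemcover}(ii). If $u$ does not contain $\eta$, then $f'^*u$ is a
sum of terms $\pm x_1x_2\otimes x_3x_4$, and each of them vanishes since
a partner is missing. Otherwise
\begin{equation*}
f'^*u=(x\otimes y-y\otimes x)(3\om+m)
\end{equation*}
for two basis classes $x,y$ which are not partners. The first factor
annihilates $\om$ and all $\theta_k$. By (\ref{eqorth}), we get
$f'^*u=0$.

3) The remaining monomials are $\tau_k\tau_l$ with $k\neq l$,
$\tau_k\eta$, and $\eta^2$. For them, the left hand side of
(\ref{eqmatch}) is
\begin{equation*}
2,\qquad 6-2\lambda,\qquad 18-2g\lambda^2-2st,
\end{equation*}
respectively. The right hand side is given by Lemma \ref{lemcover}(ii).

For $g=2$ take $v=-12(\tau_1+\tau_2)+2\eta$. The three values on the
right are $2$, $6$, $-54$. They are matched by $\lambda=0$ and $s=t=6$.

For $g=3$ take $v=2(\tau_1+\tau_2+\tau_3)$. The three values on the
right are $2$, $36$, $486$. They are matched by $\lambda=-15$, $s=9$ and
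$t=-101$. \qed
\end{pf}

\section{Non-orientable surfaces and the classification}

Let $N=N_k$ be the connected sum of $k\geq 1$ projective planes. Thus
$\chi(N)=2-k$ and $H=H_1(N)\cong\Z^{k-1}\oplus\Z/2$. By Theorem
\ref{thmodd}, $N$ is a $3H$-space. It remains to consider $n=2$.

In this section $W=\SP^2N$, and $W'$ is the covering which belongs to
$2H\cong\Z^{k-1}$. Every $2$-unital map $N\times N\to W$ lifts to $W'$.

\begin{prop}\label{propnonorno}
For $k\geq 4$, the surface $N_k$ is not a $2H$-space.
\end{prop}
\begin{pf}
1) The closed $4$-manifold $W'$ is orientable, because every
homomorphism $H\to\Z/2$ vanishes on $2H$. Hence
$H^3(W')\cong H_1(W')=2H$ is torsion-free.

For $x\in H^1(N)$, the class $\bar x$ takes even values on $2H$. So it
pulls back to $2\alpha_x$ with $\alpha_x\in H^1(W')$. Since
$H^3(N\times N;\Q)=0$, we have $H^3(W;\Q)=0$. Every product
$\alpha_x\alpha_y\alpha_z$ is therefore a torsion class, hence zero.

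2) The lift of a $2$-unital map would send $\alpha_x$ to $\hat x$. So we
would have $\hat x\hat y\hat z=0$ for all $x,y,z\in H^1(N)$.

Write $N=T^2\# N_{k-2}$, and use the pinch map $N\to T^2\vee N_{k-2}$.
Let $x,y$ come from a basis of $H^1(T^2)$. Let $z$ come from an
indivisible class in $H^1(N_{k-2})\cong\Z^{k-3}$, which exists as
$k\geq 4$. Modulo $2$ we have $xy\neq 0$, $z\neq 0$, and $xz=yz=0$. Thus
\begin{equation*}
\hat x\hat y\hat z\equiv xy\otimes z+z\otimes xy\not\equiv 0 \pmod 2,
\end{equation*}
a contradiction. \qed
\end{pf}

For small $k$ we use a theorem of Dupont and Lusztig \cite{dl}. Let
$\gamma=k-1$ and $n\geq\gamma$. Then $\SP^nN$ is a smooth fibre bundle
over the torus $T^\gamma$ with fibre $\R P^{2n-\gamma}$. (The projection
is the Abel map on the real divisors of degree $2n$ of the orientation
covering of $N$, viewed as a real algebraic curve of genus $\gamma$.)

\begin{prop}\label{propnonoryes}
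For $k\leq 3$, the surface $N_k$ is a $2H$-space.
\end{prop}
\begin{pf}
1) We claim that $W'\simeq T^\gamma\times S^{4-\gamma}$. As
$\gamma\leq 2$, the space $W$ is an $\R P^{4-\gamma}$-bundle over
$T^\gamma$, and the fibre carries the torsion subgroup of $H$. Choose a
complement $F\cong\Z^\gamma$ of this subgroup. The covering which
belongs to $F$ is a smooth $S^{4-\gamma}$-bundle over $T^\gamma$. Since
$2H=2F$, the space $W'$ is the pullback of this bundle under the
doubling map of $T^\gamma$.

For $\gamma=0$ there is nothing to show. For $\gamma=1$ the pullback is
orientable, hence fibre homotopy trivial. For $\gamma=2$ we use Smale's
theorem \cite{smale} that the diffeomorphism group of $S^2$ retracts
onto $O(3)$. So our bundle is the sphere bundle of a vector bundle of
rank $3$. The doubling map kills its Stiefel-Whitney classes $w_1$ and
$w_2$. Over a surface this implies that the pullback is trivial.

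2) The map $x\mapsto 2x$ lifts to $W'$, and thus gives maps
$t:N\to T^\gamma$ and $s:N\to S^{4-\gamma}$. We have to extend $t\vee t$
and $s\vee s$ over $N\times N$, up to homotopy. For $t$ we use the
addition of the torus. If $\gamma\leq 1$, then $s$ is null-homotopic.

Let $\gamma=2$. By Hopf's classification theorem, $s:N\to S^2$ is
determined up to homotopy by the pullback $u\in H^2(N)\cong\Z/2$ of the
generator. Let $\mathcal L$ be the complex line bundle on $N\times N$
with Chern class $\hat u$. The Euler class of
$\mathcal L\oplus\mathcal L$ is $\hat u^2=2(u\times u)=0$. On a
$4$-dimensional complex it is the only obstruction to a nowhere
vanishing section. Such a section defines a map $N\times N\to\C P^1$
which pulls a generator back to $\hat u$. On both axes this map is
homotopic to $s$. \qed
\end{pf}

\begin{thm}\label{thmsurf}
Let $S$ be a closed connected surface.
\begin{itemize}
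\item[(i)] $S$ is a $1H$-space if and only if it is the torus.
\item[(ii)] $S$ is a $2H$-space if and only if $\chi(S)\geq -1$.
\item[(iii)] $S$ is a $3H$-space if and only if it is non-orientable or
has genus at most three.
\item[(iv)] $S$ is an $nH$-space for every $n\geq 4$.
\end{itemize}
\end{thm}
\begin{pf}
Assertion (i) is classical. An $H$-space has an abelian fundamental
group. If it is a closed manifold, it is orientable by Lemma
\ref{lemsign}. The sphere is excluded because $\omega^2=0$ and
$\om^2\neq 0$.

The torus is an $nH$-space for all $n$: take the product with
multiplicity $n$. Proposition \ref{propbound} shows that $S^2$ is an
$nH$-space for all $n\geq 2$, and it also gives (iv). Assertion (ii) now
follows from Propositions \ref{proptwoor}, \ref{propnonorno} and
\ref{propnonoryes}. Assertion (iii) follows from Theorems \ref{thmodd}
and \ref{thmdiv} and Proposition \ref{propsmall}. \qed
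\end{pf}

\begin{rem}{\rm
By Theorem \ref{thmsurf}, the bound $n\geq 2d$ of Proposition
\ref{propbound} cannot be lowered for $d=2$. By Theorem \ref{thmodd},
only an orientable manifold of even dimension can be a closed smooth
$d$-manifold which needs $2d$ values. We do not know whether one exists
for $d>2$.
}\end{rem}

\section{Simply connected four-manifolds}

Let $M$ be a simply connected closed oriented four-manifold. Let
$L=H^2(M)$ have rank $\rho$, and let $\omega\in H^4(M)$ be the positive
generator. The intersection form is given by $xy=Q(x,y)\omega$, and we
write $Q(x)=Q(x,x)$.

We replace $M$ by a homotopy equivalent complex consisting of a vertex,
$\rho$ cells of dimension $2$, and one cell of dimension $4$. By
Proposition \ref{propbound}, $M$ is an $nH$-space for all $n\geq 4$, and
for all $n\geq 2$ if $\rho=0$. From now on let $\rho\geq 1$.

On $Y=M\times M$ we identify $H^8(Y)$ with $\Z$. The cup product on
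$L\otimes L\subset H^4(Y)$ is then the form $Q\otimes Q$. Let
$Q^*=\sum_i e_i\otimes e_i^*$ for $Q$-dual bases $e_i$ and $e_i^*$ of
$L$. This tensor is symmetric. For $x\in L$ we have
\begin{equation*}
\hat x^2=Q(x)\om+2\,x\otimes x,\quad \om^2=2,\quad
Q^*\cdot(x\otimes x)=Q(x),\quad (Q^*)^2=\rho,
\end{equation*}
and $\om m=0$ for $m\in L\otimes L$.

Let $\eta=\bar\omega$. The ring $H^*(Z;\Q)$ is the polynomial ring on
$\eta$ and on the classes $\bar e_i$. By (\ref{equnital}), the
$n$-unital maps are given by $f^*\bar x=n\hat x$ and $f^*\eta=n\om+m$,
with $m\in L\otimes L$ arbitrary.

\begin{prop}\label{propfourcrit}
The manifold $M$ is a $3H$-space if and only if there are
$\lambda\in\Q$ and an antisymmetric tensor $A\in L\otimes L\otimes\Q$
such that $\lambda Q^*+A\in L\otimes L$ and
\begin{equation}\label{eqfour}
A^2=36\lambda-72-\rho\lambda^2 .
\end{equation}
\end{prop}
\begin{pf}
1) Let $W=\SP^3M$, and let $f$ be $3$-unital. The complex $Y$ is
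obtained from its $6$-skeleton by attaching one $8$-cell. By Lemma
\ref{lemconn}(ii), we may deform $f$, relative to $M\vee M$, so that the
$6$-skeleton is mapped into $W$. The $8$-cell then gives an element of
$\pi_8(Z,W)=H_8(Z,W)$, namely the image of $f_*[Y]$. This group is free.
Hence $f$ can be deformed into $W$ if and only if $f^*$ annihilates the
kernel $I$ of $H^8(Z;\Q)\to H^8(W;\Q)$. The same lemma shows that
$\dim I\leq\binom{\rho+3}{4}$.

2) For $x\in L$ let
\begin{equation*}
R(x)=\bar x^4-6Q(x)\bar x^2\eta+3Q(x)^2\eta^2 .
\end{equation*}
On $M^3$, the first four power sums of the three copies of $x$ are the
pullbacks of $\bar x$, $Q(x)\eta$, $0$, $0$. By Newton's identities,
$R(x)$ pulls back to $24$ times their fourth elementary symmetric
function, which is zero. So $R(x)\in I$. Modulo $\eta$, the classes
$R(x)$ span all forms of degree four in $\rho$ variables. By the bound
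on the dimension, they span $I$.

3) Using $\hat x^4=6Q(x)^2$ we compute
\begin{equation*}
\begin{split}
f^*R(x)&=486\,Q(x)^2-54\,Q(x)\bigl(6Q(x)+2\,m\cdot(x\otimes x)\bigr)
+3Q(x)^2(18+m^2)\\
&=3Q(x)\bigl((72+m^2)Q(x)-36\,m\cdot(x\otimes x)\bigr).
\end{split}
\end{equation*}
Since $Q$ is a non-zero polynomial, this vanishes for all $x$ if and
only if the symmetric part of $m$ is $\lambda Q^*$ with
$36\lambda=72+m^2$. Symmetric and antisymmetric tensors are orthogonal.
So $m=\lambda Q^*+A$ has square $\rho\lambda^2+A^2$, and the condition
becomes (\ref{eqfour}). \qed
\end{pf}

\begin{thm}\label{thmfour}
A simply connected closed four-manifold fails to be a $3H$-space if and
only if its intersection form is definite and has rank $1$ or rank at
least $5$.
\end{thm}
\begin{pf}
We may assume $\rho\geq 1$. For $x,y\in L$ let
$x\wedge y=x\otimes y-y\otimes x$. Then
\begin{equation*}
(x\wedge y)^2=2\bigl(Q(x)Q(y)-Q(x,y)^2\bigr).
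\end{equation*}
We use two facts on unimodular forms, see \cite{serre}, Chapter V. An
indefinite form has an orthogonal summand of rank $2$ and determinant
$-1$. A definite form of rank at most $4$ is diagonal.

1) Let $Q$ be indefinite, and let $x,y$ be a basis of such a summand.
Then $\lambda=0$ and $A=6\,x\wedge y$ solve (\ref{eqfour}).

2) Let $Q$ be definite. Then $Q\otimes Q$ is positive definite, so
(\ref{eqfour}) implies $\rho\lambda^2-36\lambda+72\leq 0$. This requires
$36^2\geq 288\rho$, that is $\rho\leq 4$. For $\rho=1$ we have $A=0$,
and the roots $18\pm6\sqrt7$ of $\lambda^2-36\lambda+72$ are irrational.

For $\rho=2,3,4$ take an orthogonal basis $e_i$ of $L$. The tensors
$e_i\wedge e_j$ with $i<j$ are orthogonal and have square $2$. Solutions
of (\ref{eqfour}) are given by
\begin{equation*}
\begin{array}{lll}
\rho=2:\quad & \lambda=6,\quad & A=6\,e_1\wedge e_2,\\
\rho=3: & \lambda=6, & A=3\,e_1\wedge e_2+3\,e_1\wedge e_3,\\
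\rho=4: & \lambda=4, & A=2\,e_1\wedge e_2 .
\end{array}
\end{equation*}
Now apply Proposition \ref{propfourcrit}. \qed
\end{pf}

\begin{cor}
Let $M$ be a simply connected closed four-manifold with second Betti
number $\rho\neq 6$. The least $n$ for which $M$ is an $nH$-space is $2$
if $\rho=0$. It is $4$ if the intersection form is definite and $\rho=1$
or $\rho\geq 5$. In all other cases it is $3$.
\end{cor}
\begin{pf}
As $\om^2\neq0$, the value $n=1$ is impossible. It remains to see that a
$2H$-space with $\rho\geq 1$ has $\rho=6$. This is due to Panov
\cite{panov}, and we recall the computation.

In the rational cohomology of $\SP^2M$ one has
$\bar x^3=3Q(x)\bar x\eta$ and $\bar x^2\eta=Q(x)\eta^2$. Pull these
relations back by a $2$-unital map. The first gives
$\hat xm=2\hat x\om$ whenever $Q(x)\neq0$, hence for all $x$. This means
$m=2Q^*$. The second then reads $32\,Q(x)=(8+4\rho)Q(x)$, so $\rho=6$.
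\qed
\end{pf}

\begin{rem}{\rm
The case $\rho=6$, $n=2$ is the only one left open for simply connected
four-manifolds. By Theorem \ref{thmfour}, the connected sum of six
copies of $\C P^2$ is not a $3H$-space. A two-valued multiplication on
it would thus show that a $2H$-space need not be a $3H$-space.
}\end{rem}

\end{document}
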